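\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{{\upharpoonright}}
\newcommand{\wc}{{\downarrow}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bX}{\mathbf{\Xi}}
\newcommand{\bGc}{\check{\mathbf{\Gamma}}}
\newcommand{\bLc}{\check{\mathbf{\Lambda}}}
\newcommand{\vG}{{\vec{\mathbf{\Gamma}}}}
\newcommand{\vL}{{\vec{\mathbf{\Lambda}}}}
\newcommand{\Ne}{\mathsf{N}}
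\newcommand{\NSD}{\mathsf{NSD}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\CoD}{\mathsf{CD}}
\newcommand{\DE}{\mathsf{DE}}
\newcommand{\HE}{\mathsf{HE}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\Diff}{\mathsf{D}}
\newcommand{\LoC}{\mathsf{Lo}_{\mathbf{C}}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\ev}{\mathsf{ev}}

\begin{document}

\title{Constructing Wadge classes of uncountable level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Axiom of Determinacy, we generate all non-selfdual Wadge classes from those that are closed under C-measurable preimages, using expansions, separated differences, and three new operations. This improves a theorem of Carroy, Medini and M\"uller, in which every class closed under Borel preimages is taken as given. In particular, every non-selfdual Wadge class of C-sets is generated from the two trivial classes. One of the new operations embeds the bounded ultrapower of the non-selfdual Wadge hierarchy by the club filter on $\omega_1$ into the hierarchy itself. We deduce that the class of decreasing differences of $\omega\cdot n$ coanalytic sets has Wadge rank $\omega_{n+1}$, which for $n=1$ is due to Kechris and Martin.
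\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our base theory is $\mathsf{ZF}+\mathsf{DC}+\AD$, where $\mathsf{DC}$ is Dependent Choices and $\AD$ is the Axiom of Determinacy. Let $Z$ be an uncountable zero-dimensional Polish space. The \emph{Wadge class} $A\wc$ of a set $A\subseteq Z$ consists of the preimages of $A$ under continuous functions $Z\longrightarrow Z$. The \emph{dual} $\bGc$ of a class $\bG$ consists of the complements of its elements, and $\NSD(Z)$ is the collection of the Wadge classes that differ from their duals. The classes $\{\varnothing\}$ and $\{Z\}$ are called \emph{trivial}.

Louveau \cite{louveau} showed how to build the Borel elements of $\NSD(\omega^\omega)$ from below. Starting from his later unpublished work, Carroy, Medini and M\"uller proved the following (see \cite[Theorem 22.2]{cmm}, and Section \ref{secprelim} for the operations).

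\begin{theorem}[Carroy, Medini, M\"uller]\label{cmmmain}
$\NSD(Z)$ is the smallest collection that contains every element of $\NSD(Z)$ closed under Borel preimages, and is closed under expansions and separated differences.
\end{theorem}

The starting classes in this theorem, known as the classes of \emph{level $\omega_1$}, are left unanalyzed. The first non-trivial ones are $\bS^1_1$ and $\bP^1_1$, so only Borel classes are reached from the trivial ones. To our knowledge, the longest initial segment described so far is that of the increasing differences of coanalytic sets, treated by Fournier \cite{fournier}. It has length less than $\omega_2$. Further up lie the classes $\Diff^\ast_\eta(\bP^1_1)$ of decreasing differences of coanalytic sets. Kechris and Martin showed that $\Diff^\ast_\omega(\bP^1_1)$ has Wadge rank $\omega_2$ (see \cite[Theorem 1.2]{steelc}), and Kihara \cite{kihara} gave a complete proof of this result.

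All these differences lie at the very bottom of Selivanovskii's hierarchy of \emph{C-sets}, the elements of the smallest $\sigma$-algebra that contains the open sets and is closed under the Suslin operation. Our purpose is to prove the following result (see Theorem \ref{main}). The three new operations are defined in Section \ref{secoperations}.

\begin{theorem}\label{intromain}
$\NSD(Z)$ is the smallest collection that contains every element of $\NSD(Z)$ closed under C-measurable preimages, and is closed under expansions, separated differences, coanalytic differences, diagonal expansions and hyperexpansions. No starting class can be obtained from smaller classes by these operations, and every element of $\NSD(Z)$ consisting of C-sets is generated from the trivial classes.
\end{theorem}

The main idea is to use an $\omega_1$-sequence of Wadge classes, modulo the club filter, to measure the complexity of subsets of $\omega_1^\omega$. These subsets are then pulled back along ordinal-valued functions. This also shows that a natural part of the Wadge hierarchy is an ultrapower of the whole (see Theorem \ref{ultrapower}), and it yields the following extension of the theorem of Kechris and Martin.

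\begin{theorem}\label{introrank}
If $1\leq n<\omega$ then $\Diff^\ast_{\omega\cdot n}(\bP^1_1)$ has Wadge rank $\omega_{n+1}$.
\end{theorem}

Several of our tools have earlier sources. The use of a minimal argument in Sections \ref{secdiagonal} and \ref{sechyper} is modeled on the expansion theorem of Louveau and Saint-Raymond, as presented in \cite[Theorem 16.1]{cmm}. Coanalytic differences and cores are related to the $\bS^1_1$-bounded unions of \cite{steelc} and to the $\omega_1$-indexed coproducts of \cite{kihara}. Diagonal expansions were suggested by Kihara's reading of $\Diff^\ast_\omega(\bP^1_1)$ in terms of mind-changes.

Finally, we mention two limitations. We use full $\AD$, and do not attempt a level-by-level version as in \cite{cmm}. Also, one would ideally start from the trivial classes alone, which we do not achieve. Proposition \ref{nogo} shows that this is impossible for operations with at most $\omega_1$ arguments when $\Theta$ is regular, as it is in $L(\mathbb{R})$.

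\section{Preliminaries and notation}\label{secprelim}

Until Section \ref{secmain}, the ambient space is $\NN=\omega^\omega$, which we identify with its countable powers. The letters $\bG$ and $\bL$ always denote elements of $\NSD=\NSD(\NN)$. Ordinals carry the discrete topology, and $\Ne_a$ is the set of infinite sequences that extend a finite sequence $a$. Given $\bX\subseteq\mathcal{P}(\NN)$, we say that \emph{$A$ is $\bX$ on $S$} if $A\cap S=B\cap S$ for some $B\in\bX$.

Let $\xi<\omega_1$. The \emph{expansion} $\bG^{(\xi)}$ consists of the preimages of elements of $\bG$ under $\bS^0_{1+\xi}$-measurable functions. We write $\ell(\bG)\geq\xi$ if $\bG$ contains every set that is $\bG$ on each piece of a countable partition of $\NN$ into $\bD^0_{1+\xi}$ sets. If this holds for all $\xi<\omega_1$, then $\bG$ has \emph{level $\omega_1$}.

Now let $1\leq\eta<\omega_1$ and $\bG^\ast\subseteq\bX=\bigcup_{n\in\omega}(\bL_n\cup\bLc_n)$, where each $\ell(\bL_n)\geq 1$. A set belongs to the class of \emph{separated differences} $\SD_\eta(\bX,\bG^\ast)$ if there are open sets $V_{\nu,n}$ for $\nu<\eta$ and $n\in\omega$, pairwise disjoint for each fixed $\nu$, such that the set is $\bX$ on each $V_{\nu,n}\setminus\bigcup_{\nu'<\nu,\,m\in\omega}V_{\nu',m}$ and is $\bG^\ast$ on $\NN\setminus\bigcup_{\nu,n}V_{\nu,n}$.

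We will use the following known facts. The numbers refer to \cite{cmm}.
\begin{itemize}
\item[(W1)] For all $A,B\subseteq\NN$, either $A\in B\wc$ or $\NN\setminus B\in A\wc$. Inclusion of Wadge classes is well-founded. A non-selfdual class closed under continuous preimages is a Wadge class (4.4, 4.5, 4.7).
\item[(W2)] Each $\bG$ is obtained by applying an $\omega$-ary Boolean operation to the open sets, and it has an $\NN$-universal set (22.2, 10.3).
\end{itemize}
If $W$ embeds in $\NN$, let $\bG(W)$ be obtained by applying the same operation to the open subsets of $W$. This is the class of traces of $\bG$ on any copy of $W$ in $\NN$. These classes are preserved by continuous preimages, and their elements extend to larger spaces. They are also \emph{local}: if $B\cap V\in\bG(V)$ for all $V$ in an open cover of $W$, then $B\in\bG(W)$, as one sees by refining the cover to a clopen partition.
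\begin{itemize}
\item[(W3)] If $B\subseteq W$ and $B\notin\bGc(W)$, then every element of $\bG$ has the form $g^{-1}[B]$ for some continuous $g:\NN\longrightarrow W$ (4.3).
\item[(W4)] If $B\wc$ is selfdual, then there is a clopen partition of $\NN$ on each piece of which $B$ is $\bL$ for some $\bL\subsetneq B\wc$ (5.5). Using a retraction, it follows that if $W$ is Polish and $B\in\bG(W)\cap\bGc(W)$, then each point of $W$ has a neighborhood $V$ such that $B\cap V\in\bL(V)$ for some $\bL\subsetneq\bG$.
\item[(W5)] $\ell(\bG)\geq\xi$ iff $\bG=\bL^{(\xi)}$ for some $\bL$ (16.1). If $\lambda<\omega_1$ is a limit and $\ell(\bG)\geq\xi$ for all $\xi<\lambda$, then $\ell(\bG)\geq\lambda$ (17.1). Moreover, $(\bG^{(\eta)})^{(\xi)}=\bG^{(\xi+\eta)}$ (18.2), and $\bG$ has level $\omega_1$ iff it is closed under Borel preimages (18.4).
\end{itemize}

The \emph{Wadge rank} $\|\bG\|$ is the order type of the set of pairs $\{\bL,\bLc\}$ with $\bL\subsetneq\bG$. (Counting the selfdual classes too would not affect Theorem \ref{introrank}.) The ranks are the ordinals below $\Theta$, the least non-zero ordinal that is not a surjective image of $\NN$. Exactly one class in each non-trivial pair has the separation property (see \cite{vanwesep} and \cite{steels}). Hence $\NSD$ is well-orderable, and we may choose from it freely.

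By a theorem of Solovay, the club filter on $\omega_1$ is a normal ultrafilter (see \cite[Section 28]{kanamori}). \emph{Almost all} means club many, and our clubs consist of limit ordinals. By pressing down, if $T_\alpha\subseteq\alpha^{<\omega}$ for $\alpha<\omega_1$ and $T=\{a:a\in T_\alpha\text{ for almost all }\alpha\}$, then
\begin{equation}\label{normality}
T\cap\alpha^{<\omega}=T_\alpha\text{ for almost all }\alpha.
\end{equation}

Our references for descriptive set theory are \cite{kechris} and \cite{moschovakis}. Let $\WO\subseteq 2^{\omega\times\omega}$ be the set of well-orders of subsets of $\omega$. Given $w\in\WO$, we write $|w|$ for its order type, $w\re k$ for its initial segment below $k$ (empty if $k$ is not in the field of $w$), and $\rho_w(k)=|w\re k|$. By \emph{boundedness}, the order types in an analytic subset of $\WO$ are bounded below $\omega_1$.

A partial function between Polish spaces is \emph{$\bP^1_1$-measurable} if preimages of open sets are coanalytic. Such functions have coanalytic graphs, are closed under composition, and are Borel on Borel subsets of their domains. By applying reduction to universal coanalytic sets, one obtains a $\bP^1_1$-measurable partial function $u$ from $\NN\times\NN$ to $\WO$ such that every $\bP^1_1$-measurable partial function from $\NN$ to $\WO$ is $u(z,\cdot)$ for some $z$.

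\section{Selection along $\omega_1$}\label{secselection}

We cannot make $\omega_1$ choices of reals, and this section provides substitutes. The first lemma is standard. Its two games are due to Solovay and Martin respectively (see \cite{chan} for an exposition of these methods).

\begin{lemma}\label{selection}
Let $K_\alpha\subseteq\NN$ be non-empty for $\alpha<\omega_1$.
\begin{enumerate}
\item There is a $\bP^1_1$-measurable $g:\WO\longrightarrow\NN$ such that $g(w)\in K_{|w|}$ for all $w$.
\item There are a club $C$ and a continuous $\tau:2^{\omega\times\omega}\longrightarrow\NN$ such that $\tau(w)\in K_{|w|}$ whenever $w\in\WO$ and $|w|\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Player I plays $w$, and Player II plays $v$ and $(y_k:k\in\omega)$. Player II wins if $w\notin\WO$, or if $v\in\WO$, $|v|>|w|$ and $y_k\in K_{\rho_v(k)}$ for all $k$. By boundedness, Player I has no winning strategy. Given $w\in\WO$, apply a winning strategy for Player II and set $g(w)=y_k$, where $k$ is the element of the field of $v$ such that $\rho_v(k)=|w|$.

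(2) Player I plays $(v_n:n\in\omega)$, and Player II plays $(v'_n:n\in\omega)$ and $y$. If some term of $v_0,v'_0,v_1,v'_1,\ldots$ is not in $\WO$, then the owner of the first such term loses. Otherwise Player II wins iff $y\in K_\alpha$, where $\alpha$ is the supremum of all the order types played.

Fix a winning strategy for either player. Given $n\in\omega$ and $\beta<\omega_1$, consider the plays in which all terms of the opponent that precede the $n$-th term of the winner are well-orders of type at most $\beta$. The resulting $n$-th terms form an analytic subset of $\WO$. So there is a club $C$ such that, whenever the opponent plays only well-orders of type less than $\alpha\in C$, the winner does too. The winner cannot be Player I, because Player II could play order types cofinal in some $\alpha\in C$ together with $y\in K_\alpha$. Let $\tau(w)$ be the $y$ that Player II produces against $(w\re n:n\in\omega)$.
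\end{proof}

We identify the countable powers of $\omega_1^\omega$ with $\omega_1^\omega$ by reindexing. Given a club $C$, let $c(\beta)$ be its least element above $\beta$, and set
$$
\DD_C=\{(f,s)\in\omega_1^\omega\times\omega_1^\omega:\ran(s)\subseteq\ran(f)\in C\}.
$$
Notice that $\ran(f)\in C$ iff $c(f(n))\subseteq\ran(f)$ for all $n$. Hence $\DD_C\cap\alpha^\omega$ is $\mathsf{G}_\delta$ in $\alpha^\omega$ for every $\alpha<\omega_1$. The next lemma is a variation on the generic codes of Kechris and Woodin \cite{kechriswoodin}.

\begin{lemma}\label{uniform}
For almost all $\alpha$, let $\KK_\alpha$ be a non-empty set of continuous functions $\alpha^\omega\longrightarrow\alpha^\omega$. Then there are a club $C$ and a continuous $r:\DD_C\longrightarrow\omega_1^\omega$ such that $r(f,\cdot)\in\KK_\alpha$ whenever $\ran(f)=\alpha\in C$.
\end{lemma}
\begin{proof}
Let $K_\alpha$ be the set of pairs $(v,m)$ such that $v$ is a well-order of $\omega$ of type $\alpha$, $m:\omega^{<\omega}\longrightarrow\omega^{<\omega}$ is a monotone map inducing a total continuous function $\hat{m}$ on $\NN$, and $s\mapsto\rho_v\circ\hat{m}(\rho_v^{-1}\circ s)$ belongs to $\KK_\alpha$. Take $C$ and $\tau$ from Lemma \ref{selection}(2), and write $\tau(w)=(v_w,m_w)$. For $\alpha\in C$, set
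$$
T_\alpha=\{(\rho_w\re n,\rho_{v_w}\re n):n\in\omega\text{ and }w\text{ is a well-order of }\omega\text{ of type }\alpha\},
$$
and let $T$ be as in (\ref{normality}). Given $p\in T$ and $\beta<\omega_1$, it follows from (\ref{normality}) that $p$ has a proper extension in $T$ both of whose coordinates take the value $\beta$. Let $p^\beta$ be the least one in a fixed well-order of $T$. Shrink $C$ so that its elements satisfy the equality in (\ref{normality}) and are closed under $(p,\beta)\mapsto p^\beta$.

Given $f$ with range $\alpha\in C$, let $p_0$ be the root of $T$ and $p_{n+1}=p_n^{f(n)}$. The union of the $p_n$ is a pair of bijections $\omega\longrightarrow\alpha$. So it has the form $(\rho_w,\rho_v)$, and it depends continuously on $f$. Since each $p_n\in T_\alpha$, the pair $(w,v)$ is a limit of pairs $(w',v_{w'})$. Therefore $v=v_w$ by the continuity of $\tau$. Now set $r(f,s)=\rho_v\circ\hat{m}_w(\rho_v^{-1}\circ s)$.
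\end{proof}

\section{Patterns}\label{secpatterns}

Here we develop the portion of Wadge theory on $\omega_1^\omega$ that we need. The goal is Theorem \ref{universal}, which will play the role of a universal set.

\begin{definition}
A \emph{profile} is a sequence $\vG=(\bG_\alpha:\alpha<\omega_1)$ of elements of $\NSD$, all contained in a single Wadge class. Its dual is $\vG^\vee=(\bGc_\alpha:\alpha<\omega_1)$. We write $\vL<\vG$ if $\bL_\alpha\subsetneq\bG_\alpha$ for almost all $\alpha$.

A \emph{pattern} is a pair $(D,Y)$ such that $Y\subseteq D\subseteq\omega_1^\omega$. It \emph{has profile $\vG$} if $Y\cap\alpha^\omega\in\bG_\alpha(D\cap\alpha^\omega)$ for almost all $\alpha$. It is \emph{Polish} if $D\cap\alpha^\omega$ is Polish for almost all $\alpha$.
\end{definition}

By $\mathsf{DC}$ and the countable completeness of the club filter, $<$ is well-founded. Given a continuous $r:D'\longrightarrow\omega_1^\omega$, where $D'\subseteq\omega_1^\omega$, and $a$ such that $D'\cap\Ne_a\neq\varnothing$, let $r^\ast(a)$ be the longest $b$, no longer than $a$, such that $r[D'\cap\Ne_a]\subseteq\Ne_b$. Then $r(t)=\bigcup_n r^\ast(t\re n)$ for every $t\in D'$.

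\begin{lemma}\label{pullback}
If $(D,Y)$ has profile $\vG$ and $r:D'\longrightarrow D$ is continuous, then $(D',r^{-1}[Y])$ has profile $\vG$.
\end{lemma}
\begin{proof}
Almost every $\alpha$ is closed under $r^\ast$, and then $r[D'\cap\alpha^\omega]\subseteq\alpha^\omega$.
\end{proof}

\begin{lemma}\label{localize}
Suppose that a Polish pattern $(D,Y)$ has both profiles $\vG$ and $\vG^\vee$. Then every $t\in D$ has an initial segment $a$ such that $(D\cap\Ne_a,Y\cap\Ne_a)$ has a profile $\vL<\vG$.
\end{lemma}
\begin{proof}
For almost all $\alpha$, apply (W4) at the point $t$ of $D\cap\alpha^\omega$. This gives $\bL_\alpha\subsetneq\bG_\alpha$ and a neighborhood $\Ne_{t\re n_\alpha}$. By countable completeness, $n_\alpha$ is constant on a club.
\end{proof}

\begin{lemma}\label{exact}
For every profile $\vG$, some pattern has profile $\vG$ but not $\vG^\vee$.
\end{lemma}
\begin{proof}
Let $\vL$ be minimal such that some pattern $(D,Y)$ has profile $\vL$ but not $\vG^\vee$. There are such profiles: take $D=\NN$, and $Y$ such that $Y\wc\in\NSD$ strictly contains every $\bG_\alpha$. We claim that $(D,Y)$ has profile $\vG$.

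Suppose not. By (W3), for almost all $\alpha$ there are continuous $g_0,g_1:\alpha^\omega\longrightarrow D\cap\alpha^\omega$ such that $g_0^{-1}[Y]=\alpha^\omega\setminus g_1^{-1}[Y]\notin\bGc_\alpha(\alpha^\omega)$. Applying Lemma \ref{uniform} to these pairs gives continuous $r_0,r_1:\DD_C\longrightarrow D$. Set
$$
Y'=r_0^{-1}[Y]=\DD_C\setminus r_1^{-1}[Y].
$$
The Polish pattern $(\DD_C,Y')$ has profiles $\vL$ and $\vL^\vee$ by Lemma \ref{pullback}. It does not have profile $\vG^\vee$, as its section at any $f$ with range $\alpha\in C$ is not in $\bGc_\alpha(\alpha^\omega)$.

Let $T_\alpha$ consist of all $a\in\alpha^{<\omega}$ such that $Y'\cap\Ne_a\cap\alpha^\omega\in\bGc_\alpha(\DD_C\cap\Ne_a\cap\alpha^\omega)$, and let $T$ be as in (\ref{normality}). By Lemma \ref{localize} and the minimality of $\vL$, each element of $\DD_C$ has an initial segment in $T$. So, for almost all $\alpha$, the sets $\Ne_a$ with $a\in T_\alpha$ cover $\DD_C\cap\alpha^\omega$. By locality, $(\DD_C,Y')$ has profile $\vG^\vee$, a contradiction.
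\end{proof}

\begin{theorem}\label{universal}
For every profile $\vG$ there is a pattern $(D,Y)$ in $\omega_1^{\omega\times\omega}$ that has profile $\vG$ and the following property. For every pattern $(D',Y')$ with profile $\vG$, there are $\bP^1_1$-measurable $g_k:\WO\longrightarrow\WO$ for $k\in\omega$, with $g_k(\varnothing)=\varnothing$, such that whenever $s=(|w_n|:n\in\omega)$ is not identically zero and $t=(|g_k(w_n)|:n,k\in\omega)$:
\begin{itemize}
\item $t\in D$,
\item If $s\in D'$, then $t\in Y$ iff $s\in Y'$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $(D^0,Y^0)$ be given by Lemma \ref{exact}. Enumerate $\omega_1^{<\omega}\times\omega_1^{<\omega}$ as $\{(a_\beta,b_\beta):\beta<\omega_1\}$, with $a_0=b_0=\varnothing$. Given $t\in\omega_1^{\omega\times\omega}$, set $s_t(n)=t(n,0)$, $f_t(\langle n,k\rangle)=t(n,2k+1)$, and
$$
\ev(t)=\bigcup\{b_\beta:a_\beta\subseteq(f_t,s_t)\text{ and }\beta=t(n,2k+2)\text{ for some }n,k\}.
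$$
Let $D=\ev^{-1}[D^0]$ and $Y=\ev^{-1}[Y^0]$. Since $\ev$ is continuous on $D$, this pattern has profile $\vG$.

Now let $(D',Y')$ have profile $\vG$. For almost all $\alpha$, the set $Y'\cap\alpha^\omega$ is the trace on $D'$ of an element of $\bG_\alpha(\alpha^\omega)$. By (W3), this element is the preimage of $Y^0$ under a continuous function $\alpha^\omega\longrightarrow D^0\cap\alpha^\omega$. Lemma \ref{uniform} therefore gives a continuous $r:\DD_C\longrightarrow D^0$ such that, if $s\in D'$, then $r(f,s)\in Y^0$ iff $s\in Y'$.

For $\beta>0$, a \emph{row for $\beta$} is an element of $\omega_1^\omega$ that begins with $\beta$, whose odd entries enumerate $c(\beta)$, and whose remaining entries enumerate the indices of the pairs $(a,r^\ast(a))$ with $a\in c(\beta)^{<\omega}\cap\dom(r^\ast)$. The only row for $0$ is the zero sequence. By Lemma \ref{selection}(1), there are $\bP^1_1$-measurable $g_k$ such that $(|g_k(w)|:k\in\omega)$ is always a row for $|w|$.

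Let $s$ and $t$ be as in the statement. Then $s_t=s$, and $\ran(f_t)$ is the supremum of the $c(s(n))$ with $s(n)>0$. Hence $(f_t,s)\in\DD_C$, and each of its initial segments lies in $c(s(n))^{<\omega}$ for some such $n$. It follows that $\ev(t)=r(f_t,s)$, which gives both conclusions.
\end{proof}

\section{Ordinal-valued functions}\label{secfunctions}

We now introduce the functions along which patterns will be pulled back. We also prove a change-of-topology lemma for them, analogous to Kuratowski's theorem for Borel functions.

Let $\bC_\eta$ be the $\sigma$-algebra generated by the Borel sets and the sets $g^{-1}[S]$, where $S\subseteq\NN$ is analytic and $g:\NN\longrightarrow\NN$ is $\bC_\zeta$-measurable for some $\zeta<\eta$. These generators are exactly the results of the Suslin operation on $\bC_\zeta$. So $\bigcup_{\eta<\omega_1}\bC_\eta$ is the class of C-sets, and each C-measurable function is $\bC_\eta$-measurable for some $\eta<\omega_1$.

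\begin{definition}
A \emph{coanalytic function} is a partial function $\phi$ from $\NN$ to $\omega_1$ of the form $\phi(x)=|w(x)|$, where $w$ is a $\bP^1_1$-measurable partial function into $\WO$. We write $\bar{\phi}$ for the extension of $\phi$ to $\NN$ by the value $0$. For $1\leq\xi<\omega_1$, let $\FF_\xi$ be the set of all $\bar{\phi}\circ g$, where $\phi$ is coanalytic and $g:\NN\longrightarrow\NN$ is $\bC_\eta$-measurable for some $\eta<\xi$.
\end{definition}

By separation and boundedness, a coanalytic function has countable range and relatively Borel fibers on each analytic subset of its domain. The next lemma describes a form of the iterated hyperjump.

\begin{lemma}\label{jump}
For each $\eta<\omega_1$ there is a $\bC_\eta$-measurable $J_\eta:\NN\times\NN\longrightarrow\NN$ with coanalytic graph, such that every $\bC_\eta$-measurable $g:\NN\longrightarrow\NN$ equals $b\circ J_\eta(z,\cdot)$ for some Borel function $b$ and some $z$. In particular, one can require $g=J_\eta(z,\cdot)$ in the definition of $\FF_\xi$.
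\end{lemma}
\begin{proof}
Let $J_0(z,x)=x$. For $\eta>0$, let $(\zeta_n:n\in\omega)$ list each $\zeta<\eta$ infinitely often. Fix a continuous assignment of trees $T(z,y)$ on $\omega$ such that $\{(z,y):T(z,y)\text{ is ill-founded}\}$ is a universal analytic set. Let $L(z,y)$ be the zero sequence if $T(z,y)$ is well-founded, and $1$ followed by its leftmost branch otherwise. Then $L$ is $\bC_1$-measurable and has coanalytic graph. Viewing $z$ as a sequence of reals, set $y_n=J_{\zeta_n}(z_{2n},x)$ and
$$
J_\eta(z,x)=\big(x,(y_n,L(z_{2n+1},y_n):n\in\omega)\big).
$$
This function is $\bC_\eta$-measurable and has coanalytic graph. Every $\bC_\eta$-measurable function is a Borel function of $x$ and the characteristic functions of countably many generators. By the inductive hypothesis, these can be read off from $J_\eta(z,x)$ for a suitable $z$.
\end{proof}

We view a countable family $\psi=(\psi_i:i\in I)$ of partial functions into $\omega_1$ as a function from $\dom(\psi)=\bigcap_i\dom(\psi_i)$ to $\omega_1^I$. Call $\psi$ \emph{complete} if its graph meets $\NN\times\alpha^I$ in a $\mathsf{G}_\delta$ set for every infinite $\alpha<\omega_1$. Countable unions of complete families are complete, and the \emph{coordinates} $x\mapsto x(n)$ form a complete family. If a complete family $\psi$ includes the coordinates, then $\psi$ is injective and each $\ran(\psi)\cap\alpha^I$ is Polish.

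\begin{lemma}\label{complete}
Every coanalytic function belongs to a complete family of coanalytic functions that all have the same domain. Every element of $\FF_\xi$ belongs to a complete family of elements of $\FF_\xi$.
\end{lemma}
\begin{proof}
For a tree $T$ on $\omega$, there is a unique $\sigma_T:\omega^{<\omega}\longrightarrow\omega_1$ such that:
\begin{itemize}
\item $\sigma_T(s)=1$ if $s\notin T$,
\item $\sigma_T(s)=0$ if $s\in T$ and $\sigma_T(s^\frown i)=0$ for some $i$,
\item $\sigma_T(s)=\sup_i(\sigma_T(s^\frown i)+1)$ otherwise.
\end{itemize}
Indeed, these conditions force $\sigma_T$ to vanish exactly on the nodes of infinite branches, and to be a shifted rank function elsewhere. For each $\alpha<\omega_1$, they define a $\mathsf{G}_\delta$ set of pairs $(T,\sigma)$ with $\ran(\sigma)\subseteq\alpha$. By the usual comparison of ranks, each $T\mapsto\sigma_T(s)$ has the form $\bar{\theta}$ with $\theta$ coanalytic.

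Let $\phi=|w|$ be coanalytic. Fix a continuous $T$ such that $T(x,y)$ is well-founded iff $w(x)=y$. Let $\psi$ consist of $\phi(x)$, the bits of $w(x)$, the ordinals $\rho_{w(x)}(k)$, and the ordinals $\sigma_{T(x,w(x))}(s)$. A tuple $(x,\beta,y,\rho,\sigma)$ lies in the graph of $\psi$ iff $\sigma=\sigma_{T(x,y)}$, $\sigma(\varnothing)\neq 0$, and $\rho$ is an isomorphism of $y$ onto $\beta$ extended by $0$. These conditions are $\mathsf{G}_\delta$, which proves the first statement.

Next, fix a continuous $S$ such that $S(x)$ is well-founded iff $x\in\dom(\phi)$. The functions $\bar{\psi}_i$ and $x\mapsto\sigma_{S(x)}(s)$ form a complete family containing $\bar{\phi}$, because the value $\sigma_{S(x)}(\varnothing)$ tells whether $x\in\dom(\phi)$. Finally, consider $\bar{\phi}\circ g\in\FF_\xi$, where $g$ has coanalytic graph by Lemma \ref{jump}. Compose the last family with $g$. Then add the coordinates of $g(x)$ and the ordinals $\sigma_{T'(x,g(x))}(s)$, where $T'$ is continuous and $T'(x,y)$ is well-founded iff $g(x)=y$.
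\end{proof}

\section{The new operations: basic facts}\label{secoperations}

In this section we define the three operations and show that they always produce non-selfdual Wadge classes. Let $\phi=(\phi_n:n\in\omega)$ be a sequence of partial functions from $\NN$ to $\omega_1$. We say that $A$ \emph{has profile $\vG$ along $\phi$} if there is a pattern $(D,Y)$ with profile $\vG$ such that $\ran(\phi)\subseteq D$ and $A\cap\dom(\phi)=\phi^{-1}[Y]$. By Lemma \ref{pullback}, this remains true when $\phi$ is reordered or enlarged. Also set
$$
R_n(\phi)=\Big(\bigcap_{m<n}\dom(\phi_m)\Big)\setminus\dom(\phi_n).
$$

\begin{definition}\label{operations}
Let $\vG$ be a profile, let $\bG^\ast$ and $\bL_n$ for $n\in\omega$ have level $\omega_1$, let $\bX=\bigcup_n(\bL_n\cup\bLc_n)$, and let $1\leq\xi<\omega_1$.
\begin{itemize}
\item The class of \emph{coanalytic differences} $\CoD(\bG^\ast,\vG)$ consists of the sets that have profile $\vG$ along some sequence $\phi$ of coanalytic functions and are $\bG^\ast$ on $\NN\setminus\dom(\phi)$.
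\item The \emph{diagonal expansion} $\DE(\bX,\vG)$ consists of the sets that have profile $\vG$ along some sequence $\phi$ of coanalytic functions and are $\bX$ on each $R_n(\phi)$.
\item The \emph{hyperexpansion} $\HE_\xi(\vG)$ consists of the sets that have profile $\vG$ along some sequence of elements of $\FF_\xi$.
\end{itemize}
\end{definition}

We identify a class with the corresponding constant profile. For example, $\CoD(\{\varnothing\},\{\NN\})=\bP^1_1$. The three operations are monotone in $\vG$, and they only depend on its values on a club. Their results are closed under Borel preimages, and dualizing the arguments dualizes the result.

\begin{theorem}\label{sound}
The classes in Definition \ref{operations} belong to $\NSD$ and have level $\omega_1$.
\end{theorem}
\begin{proof}
In each case we will find $B$ in the class such that every $A$ in the class agrees with $B$ at some point. Then $\NN\setminus B$ is not in the class, and (W1) and (W5) finish the proof. Let $(D,Y)$ be given by Theorem \ref{universal}, and view each $z\in\NN$ as a family of reals $z_n$ and $z_{n,k}$ for $n,k\in\omega$.

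For $\CoD$ and $\DE$, let $P_n$ be the set of $z$ such that $u(z_{n,k},z)$ is defined for all $k$, and set $v_{n,k}(z)=u(z_{n,k},z)$ for $z\in P_n$. For $\HE_\xi$, let $(\eta_n:n\in\omega)$ list each $\eta<\xi$ infinitely often and let $P_n=\NN$. Set $v_{n,k}(z)=u(z_{n,k},J_{\eta_n}(z_n,z))$ if this is defined, and $v_{n,k}(z)=\varnothing$ otherwise. In all cases, set $P=\bigcap_nP_n$ and $t(z)=(|v_{n,k}(z)|:n,k\in\omega)$ for $z\in P$.

Apply Theorem \ref{universal} to the pattern $(\{1\}\times D,\{1\}\times Y)$, and to the sequence formed by a well-order of type $1$ followed by the $v_{n,k}(z)$. This yields a family $\psi:P\longrightarrow D$, consisting of constants and of the functions $|g_j\circ v_{n,k}|$, such that
\begin{equation}\label{repair}
\text{if }t(z)\in D,\text{ then }\psi(z)\in Y\text{ iff }t(z)\in Y.
\end{equation}
These functions are coanalytic in the first two cases. In the third case they belong to $\FF_\xi$, because $g_j(\varnothing)=\varnothing$. Enumerate $\psi$ so that the indices $n$ first appear in increasing order.

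Let $B\cap P=\psi^{-1}[Y]$. For $\CoD$, fix a universal set $G$ for $\bG^\ast$, and put $z\notin P$ in $B$ iff $(z_0,z)\in G$. For $\DE$, let $(\bX_n:n\in\omega)$ list each $\bL_m$ and $\bLc_m$ infinitely often, and fix universal sets $G_n$ for $\bX_n$. Put $z\notin P$ in $B$ iff $(z_n,z)\in G_n$, where $n$ is least such that $z\notin P_n$. In each case, $B$ belongs to the class.

Now let $A$ belong to the class, as witnessed by $\phi_n=|w_n|$ and a pattern $(D',Y')$. By inserting constant functions, we may assume that $\phi_0=1$. In the same way, for $\DE$ we may assume that $A$ is $\bX_n$ on $R_n(\phi)$. For $\HE_\xi$, we may assume that $w_n$ is $w'_n\circ J_{\eta_n}(a_n,\cdot)$ extended by $\varnothing$, with $w'_n$ a $\bP^1_1$-measurable partial function. Let $g'_k$ be given by Theorem \ref{universal} for $(D',Y')$.

For $\CoD$ and $\DE$, choose $z_{n,k}$ so that $u(z_{n,k},\cdot)=g'_k\circ w_n$. Choose the $z_n$ so that $A$ agrees with the section of $G$ at $z_0$ off $\dom(\phi)$, respectively with the section of $G_n$ at $z_n$ on $R_n(\phi)$. For $\HE_\xi$, choose $z_{n,k}$ so that $u(z_{n,k},\cdot)=g'_k\circ w'_n$, and let $z_n=a_n$. For this $z$, we have $z\in P_n$ iff $z\in\dom(\phi_n)$. If $z\notin P$, then $A$ and $B$ agree at $z$ by the choice of the $z_n$. If $z\in P$, then $t(z)=(|g'_k(w_n(z))|:n,k\in\omega)\in D$, and $t(z)\in Y$ iff $z\in A$. So $A$ and $B$ agree at $z$ by (\ref{repair}).
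\end{proof}

\section{Cores and small sets}\label{seccores}

The notions of this section will determine which operation produces a given class. In Sections \ref{seccores}--\ref{sechyper}, we fix a non-trivial class $\bG=A\wc$ of level $\omega_1$, and set $\bD=\bG\cap\bGc$. Then $\bD$ is closed under complements, Borel preimages and intersections with Borel sets. It contains every set that is $\bD$ on each piece of a countable Borel partition. By (W1), $\bL\subsetneq\bG$ iff $\bL\subseteq\bD$, and $B\notin\bD$ iff $A$ is a continuous preimage of $B$ or of $\NN\setminus B$.

The second part of the next lemma is essentially due to Andretta and Martin \cite{andrettamartin}.

\begin{lemma}\label{delta}
Let $B\in\bD$.
\begin{enumerate}
\item $B\in\bL$ for some $\bL\subsetneq\bG$.
\item There is a countable Borel partition of $\NN$ on each piece of which $B$ is $\bL$ for some $\bL\subsetneq\bG$ of level $\omega_1$.
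\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $B'$ be Radin's stretch of $B$. It consists of the $x$ that become an element of $B$ after deleting all zeros and subtracting $1$ from the other entries. Then $B\in B'\wc\subseteq\bD$. Inserting zeros does not affect membership in $B'$. So a continuous reduction of $\NN\setminus B'$ to $B'$ could be turned into a contraction, and would then have a fixed point. Hence $B'\wc\in\NSD$.

(2) The desired property is preserved by Borel preimages and by gluing along countable Borel partitions. Consider a counterexample $B$ with $B\wc$ minimal. By (W4), $B\wc$ is non-selfdual, and clearly it does not have level $\omega_1$. By Theorem \ref{cmmmain}, it is obtained from strictly smaller classes by an expansion or by separated differences. Both preserve the property, a contradiction.
\end{proof}

\begin{definition}
An analytic set $R$ is a \emph{core} (or \emph{$\bG$-core}) of $B$ if $B\cap V\in\bD$ for every Borel set $V$ disjoint from $R$. The class $\bG$ \emph{absorbs} $\bX\subseteq\mathcal{P}(\NN)$ if every set that is $\bX$ on one of its cores belongs to $\bD$.
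\end{definition}

\begin{lemma}\label{cores}
Let $B\subseteq\NN$.
\begin{enumerate}
\item A core $R$ of $B$ is a core of $\NN\setminus B$, and $f^{-1}[R]$ is a core of $f^{-1}[B]$ for every continuous $f$. The intersection of two cores of $B$ is a core of $B$.
\item Let $R=\bigcup_nR_n$, where each $R_n$ is analytic. Then $R$ is a core of $B$ iff $B$ has a profile $\vG<\bG$ along a sequence $\phi$ of coanalytic functions with $\dom(\phi)=\NN\setminus R$. One can take each $\dom(\phi_i)$ to be $\NN$ or some $\NN\setminus R_n$.
\item Suppose that $\bG$ absorbs $\bX$, $V$ is Borel, $R$ is analytic, $B$ is $\bX$ on $R\cap V$, and $B\cap V\notin\bD$. Then $B\cap V'\notin\bD$ for some Borel $V'\subseteq V\setminus R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The statement about complements is clear. If $V$ is Borel and misses $f^{-1}[R]$, separate $f[V]$ from $R$ by a Borel set. If $V$ is Borel and misses $R\cap R'$, then separation splits $V$ into a Borel set missing $R$ and one missing $R'$.

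(2) Let $R$ be a core. Choose continuous $w_n$ with $w_n^{-1}[\WO]=\NN\setminus R_n$, and let $\phi$ list the $|w_n|$ and the coordinates. Each $V_\alpha=\phi^{-1}[\alpha^\omega]$ is Borel and misses $R$. So $B\cap V_\alpha$ belongs to some $\bG_\alpha\subsetneq\bG$ by Lemma \ref{delta}(1). Since $\phi^{-1}$ is continuous, the pattern $(\ran(\phi),\phi[B])$ has profile $\vG$. Conversely, let $\phi$ and $\vG$ be as in the statement, and let $V\subseteq\dom(\phi)$ be Borel. For almost all $\alpha$, the function $\phi\re V$ is a Borel map into $\alpha^\omega$, and $B\cap V$ is the preimage of an element of $\bG_\alpha(\alpha^\omega)$. Hence $B\cap V\in\bD$.

(3) Otherwise $R\cap V$ would be a core of $B\cap V$ on which this set is $\bX$.
\end{proof}

Call $S\subseteq\NN$ \emph{small} if $A$ is $\bD$ on $S$. The following lemma is the common step in the next two sections. The point $x$ in its proof is obtained as in Gandy--Harrington forcing.

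\begin{lemma}\label{key}
Let $\KK$ be the class of Borel sets or the class of analytic sets. Let $\psi$ be a complete sequence that includes the coordinates, along which $A$ has both profiles $\vG$ and $\vG^\vee$. Then one of the following conditions fails:
\begin{itemize}
\item[(a)] Countable unions of small elements of $\KK$ are small,
\item[(b)] For every $n$, each non-small element of $\KK$ on which $\psi_i$ is defined for all $i<n$ has a non-small subset in $\KK$ on which $\psi_n$ is defined and constant,
\item[(c)] Every set that agrees with $A$ off $\dom(\psi)$ and has a profile $\vL<\vG$ along $\psi$ belongs to $\bD$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that all three hold. Each element of $\KK$ can be written as $\pi[F]$, where $F\subseteq\NN$ is closed, $\pi$ is continuous, and every $\pi[F\cap\Ne_s]\in\KK$. (In the Borel case, take $\pi$ injective.) Using (a) and (b), recursively choose non-small sets $\NN=S_0\supseteq S_1\supseteq\cdots$ in $\KK$, such representations $S_m=\pi_m[F_m]$, and longer and longer initial segments of reals $y_m$, so that:
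\begin{itemize}
\item $\psi_n$ is defined and constant on $S_{n+1}$,
\item $S_{n+1}\subseteq\pi_m[F_m\cap\Ne_{y_m\re n}]$ for all $m\leq n$.
\end{itemize}
Pick $x_n\in S_n$. For each $m$, we have $y_m\in F_m$ and $x_n\to\pi_m(y_m)$. So the limit $x$ of the $x_n$ belongs to every $S_m$, hence to $\dom(\psi)$.

Apply Lemma \ref{localize} to the Polish pattern $(D,Y)=(\ran(\psi),\psi[A])$ at the point $\psi(x)$. We obtain $a=\psi(x)\re n$ and $\vL<\vG$. Either $\varnothing\in\bL_\alpha$ for almost all $\alpha$, or $\NN\in\bL_\alpha$ for almost all $\alpha$. Accordingly, let $Y'$ be $Y\cap\Ne_a$ or $Y\cup(D\setminus\Ne_a)$, so that $(D,Y')$ has profile $\vL$. By (c), $\psi^{-1}[Y']\cup(A\setminus\dom(\psi))\in\bD$. This set agrees with $A$ on $S_n$, which is not small, a contradiction.
\end{proof}

\section{Diagonal expansions: the main theorem}\label{secdiagonal}

We now show that absorption is enough for a class to be a diagonal expansion. Since $A$ has profile $\bG$ along the coordinates, minimal profiles as in Theorems \ref{diagonalmain} and \ref{hypermain} always exist.

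\begin{theorem}\label{diagonalmain}
Let $\bX$ be as in Definition \ref{operations}, and suppose that $\bG$ absorbs $\bX$. If $\vG$ is minimal such that $A\in\DE(\bX,\vG)$, then $\bG=\DE(\bX,\vG)$.
\end{theorem}
\begin{proof}
The inclusion $\subseteq$ is clear. If it is strict, then $A\in\DE(\bX,\vG^\vee)$ by (W1). Let $\phi$ and $\phi'$ witness the two memberships. Take complete families $\Psi_n\ni\phi_n$ and $\Psi'_n\ni\phi'_n$ as in the first part of Lemma \ref{complete}. Enumerate all these families and the coordinates in a sequence $\psi$, so that $\phi_0,\ldots,\phi_{n-1}$ precede the members of $\Psi_n$, and likewise for $\phi'$. Each non-empty $R_m(\psi)$ is then contained in some $R_n(\phi)$ or $R_n(\phi')$. Hence $A$ is $\bX$ on every $R_m(\psi)$.

We reach a contradiction by verifying the conditions of Lemma \ref{key} for the Borel sets. A Borel set $V$ is small iff $A\cap V\in\bD$, so (a) holds. Let $V$ be as in (b). Then $A$ is $\bX$ on $V\setminus\dom(\psi_n)$, so Lemma \ref{cores}(3) gives a non-small Borel set $V'\subseteq V\cap\dom(\psi_n)$. The fibers of $\psi_n$ split $V'$ into countably many Borel sets, and one of them is not small. Finally, a set as in (c) belongs to $\DE(\bX,\vL)$. If it were not in $\bD$, then $A$ would belong to $\DE(\bX,\vL)$ or $\DE(\bX,\vL^\vee)$, against the minimality of $\vG$.
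\end{proof}

\section{Hyperexpansions: the main theorem}\label{sechyper}

Hyperexpansions account for the classes with the following strong form of absorption. Notice that it depends only on $\bD$, so it passes from $\bG$ to $\bGc$.

\begin{definition}
The class $\bG$ is \emph{stable} if $B\in\bD$ whenever some core of $B$ is a countable union of analytic sets on each of which $B$ is $\bD$.
\end{definition}

\begin{theorem}\label{hypermain}
Let $1\leq\xi<\omega_1$. Suppose that $\bG$ is stable and closed under $\bC_\eta$-measurable preimages for all $\eta<\xi$. If $\vG$ is minimal such that $A\in\HE_\xi(\vG)$, then $\bG=\HE_\xi(\vG)$.
\end{theorem}
\begin{proof}
Otherwise $A\in\HE_\xi(\vG^\vee)$ by (W1). By Lemma \ref{complete}, the set $A$ has both profiles $\vG$ and $\vG^\vee$ along a complete sequence $\psi$ in $\FF_\xi$ that includes the coordinates. We verify the conditions of Lemma \ref{key} for the analytic sets. Condition (c) follows from minimality, as in Theorem \ref{diagonalmain}.

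Let $S$ be a countable union of small analytic sets. Since $S$ is a core of $A\cap S$, stability gives $A\cap S\in\bD$. This proves (a). It also shows that an analytic set $S$ is small iff $A\cap S\in\bD$.

To prove (b), let $S$ be analytic and not small. Write $\psi_n=\bar{\phi}\circ g$, where $g$ is $\bC_\eta$-measurable for some $\eta<\xi$ and has coanalytic graph $G$. The set
$$
B=\{(x,g(x)):x\in A\cap S\}
$$
is not in $\bD$, because $A\cap S$ is a $\bC_\eta$-measurable preimage of it. Since $B$ is empty off $G$, stability shows that the complement of $G$ is not a core of $B$. So there is a Borel $V\subseteq G$ such that $B\cap V\notin\bD$. The projection $V_0$ of $V$ is Borel, and so is $g\re V_0$. As $B\cap V=V\cap((A\cap S\cap V_0)\times\NN)$, the set $S\cap V_0$ is not small.

Replacing $S$ by $S\cap V_0$, we may assume that $\psi_n$ agrees on $S$ with $\bar{\theta}$ for some coanalytic $\theta$. If $R=S\setminus\dom(\theta)$ is not small, we are done. Otherwise, by stability, $R$ is not a core of $A\cap S$. So $S\cap V'$ is not small for some Borel $V'$ disjoint from $R$. The fibers of $\theta$ split $S\cap V'$ into countably many analytic sets, and one of them is not small.
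\end{proof}

\begin{corollary}\label{stableclosure}
If $\bG$ is stable, then $\bG$ and $\bGc$ are closed under intersections with analytic sets.
\end{corollary}
\begin{proof}
We have $\bG=\HE_1(\vG)$ for some $\vG$. Since $\bG$ is non-trivial, $\varnothing\in\bG_\alpha$ for almost all $\alpha$. Given an analytic $R$, add the characteristic function of $\NN\setminus R$, which is in $\FF_1$, to a witnessing sequence. The same argument applies to $\bGc$.
\end{proof}

\begin{corollary}\label{stablecase}
If $\bG$ is stable and not closed under C-measurable preimages, then $\bG=\HE_\xi(\vG)$ for some $\xi$ and some $\vG<\bG$.
\end{corollary}
\begin{proof}
Let $\xi$ be least such that $f^{-1}[A]\notin\bG$ for some $\bC_\xi$-measurable $f$. Then $\xi\geq 1$, and $\bG=\HE_\xi(\vG)$ for some $\vG$. The function $f$ is a Borel function of countably many $\{0,1\}$-valued elements of $\FF_\xi$. Hence $f^{-1}[A]\in\HE_\xi(\bG)$, so $\bG\subseteq\bG_\alpha$ cannot hold for almost all $\alpha$. Neither can $\bGc\subseteq\bG_\alpha$, as this would give $\bGc\subseteq\bG$. Therefore $\vG<\bG$.
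\end{proof}

\section{Diagonal expansions: Wadge ranks}\label{secranks}

This section proves Theorem \ref{introrank}, and it is not needed for the main result. Set $F(\vG)=\DE(\{\varnothing,\NN\},\vG)$.

\begin{theorem}\label{ultrapower}
For a class $\bG$ of level $\omega_1$, the following are equivalent:
\begin{enumerate}
\item $\bG=F(\vG)$ for some profile $\vG$,
\item $\bG$ and $\bGc$ are closed under intersections with coanalytic sets,
\item $\bG$ is non-trivial and absorbs $\{\varnothing,\NN\}$.
\end{enumerate}
Moreover, $F(\vL)\subseteq F(\vG)$ iff $\bL_\alpha\subseteq\bG_\alpha$ for almost all $\alpha$.
\end{theorem}
\begin{proof}
For $(1)\rightarrow(2)$, put a constant function with the given coanalytic domain in front of a witnessing sequence. Assume (2), which excludes the trivial classes. Let $B$ be empty on a core $R$, and set $P=\NN\setminus R$. Then $g^{-1}[B]\in\bG\cap\bGc$ for every continuous $g:\NN\longrightarrow P$. So $B\in\bG(P)\cap\bGc(P)$ by (W3), and $B\in\bG\cap\bGc$ by (2). Taking complements as well, we obtain (3). Theorem \ref{diagonalmain} gives $(3)\rightarrow(1)$.

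If $\bL_\alpha\nsubseteq\bG_\alpha$ for almost all $\alpha$, then $F(\vG^\vee)\subseteq F(\vL)$ by (W1). So $F(\vL)\nsubseteq F(\vG)$ by Theorem \ref{sound}. The other implication is monotonicity.
\end{proof}

\begin{lemma}\label{counting}
Let $\kappa$ be a cardinal such that $\omega_2<\kappa<\Theta$ and $\cf(\kappa)>\omega_1$. Then $\kappa$ is the $\kappa$-th ordinal of the form $\|F(\vG)\|$.
\end{lemma}
\begin{proof}
Define $e_\xi(\|\bG\|)=\|\bG^{(\xi)}\|$. Expansion is monotone, commutes with duals, and takes values in $\NSD$, so $e_\xi$ is strictly increasing. By (W5), it enumerates the ranks of the classes with $\ell(\bG)\geq\xi$, and $e_{\xi+1}=e_\xi\circ e_1$. In the first two claims, $\bG=A\wc$ has rank $\delta$.

\noindent{\bf Claim 1:} If $\cf(\delta)>\omega$ and $\delta$ is closed under $e_\xi$, then $e_\xi(\delta)=\delta$.

Otherwise $\NN\setminus A=f^{-1}[A]$ for some $\bS^0_{1+\xi}$-measurable $f$. Let $W$ be $\NN$ with a finer zero-dimensional Polish topology, consisting of $\bS^0_{1+\xi}$ sets, such that $f:W\longrightarrow\NN$ is continuous (see \cite[Corollary 12.4]{cmm}). Then $A\in\bG(W)\cap\bGc(W)$. By (W4), locality and $\cf(\delta)>\omega$, we have $A\in\bL(W)$ for a single $\bL\subsetneq\bG$. Thus $A\in\bL^{(\xi)}$, contradicting $e_\xi(\|\bL\|)<\delta$. $\blacksquare$

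\noindent{\bf Claim 2:} If $\cf(\delta)>\omega_1$ and $\delta$ is closed under all $e_\xi$, then $\bG$ is in the range of $F$.

By Claim 1, $\bG$ has level $\omega_1$. If it does not absorb $\{\varnothing,\NN\}$, then $A$ contains or misses one of its cores $R$. By boundedness, $\omega_1$ Borel sets are cofinal among the analytic sets disjoint from $R$. So there is a single $\bL\subsetneq\bG$ such that $A$ is $\bL\cap\bLc$ on all such sets. Given $B\in\bG\cap\bGc$, write $B=f_0^{-1}[A]=\NN\setminus f_1^{-1}[A]$ with $f_0,f_1$ continuous. The sets $f_0^{-1}[R]$ and $f_1^{-1}[R]$ are disjoint, so a Borel set separates them. Then $B$ is $\bL$ on this set and on its complement, hence $B\in\bL^{(\xi)}$ for some $\xi$. Thus the ordinals $e_\xi(\|\bL\|)$ are cofinal in $\delta$, a contradiction. $\blacksquare$

\noindent{\bf Claim 3:} $e_1(\beta)\leq\omega_1^{\beta+1}$, in the sense of ordinal exponentiation.

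We have $e_1(0)=0$. Let $\beta>0$ and $\gamma=\sup_{\beta'<\beta}(e_1(\beta')+1)$, so that inductively $\gamma\leq\omega_1^\beta+1$. By Theorem \ref{cmmmain}, a class with rank in $[\gamma,e_1(\beta))$ has the form $\SD_\eta(\bX,\bG^\ast)$. Here $\bX$ must be the union of all $\bL$ with $\ell(\bL)\geq 1$ and $\|\bL\|<\gamma$. Indeed, if such a class $\bL$ were not contained in $\bX$, then it would contain $\bX$, hence also $\SD_\eta(\bX,\bG^\ast)$. For this fixed $\bX$, the rank of $\SD_\eta(\bX,\bG^\ast)$ is a lexicographically non-decreasing function of $(\eta,\|\bG^\ast\|)\in\omega_1\times\gamma$, because $\bG^\ast\subseteq\bX$. Therefore $e_1(\beta)\leq\gamma+\gamma\cdot\omega_1\leq\omega_1^{\beta+1}$. $\blacksquare$

Set $b_1(\beta)=\omega_1^{\beta+1}$ and $b_{\xi+1}=b_\xi\circ b_1$. For a limit $\lambda<\omega_1$, let $b_\lambda(\beta)$ be the $\omega_1\cdot(\beta+1)$-th ordinal closed under all $b_\xi$ with $\xi<\lambda$. This recursion is absolute to $L$, with the true $\omega_1$ as a parameter. By induction in $L$, every regular cardinal $\nu>\omega_1$ of $L$ is closed under all $b_\xi$, and the common closure points are club in $\nu$. Since $\kappa$ is a cardinal of $L$, it is the $\kappa$-th common closure point.

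Next, $e_\xi\leq b_\xi$ below $\kappa$, by induction starting from Claim 3. At a limit $\lambda$, the ordinal $b_\lambda(\beta)$ has cofinality $\omega_1$, so it is in the range of $e_\lambda$ by Claim 1 and (W5). Finally, Claim 2 applies to $\kappa$, and to the $\omega_2\cdot(\beta+1)$-th common closure point for every $\beta<\kappa$.
\end{proof}

For $\eta=\omega\cdot n$, the class $\Diff^\ast_\eta=\Diff^\ast_\eta(\bP^1_1)$ consists of the sets $\bigcup\{P_\nu\setminus P_{\nu+1}:\nu<\eta\text{ is even}\}$, where $(P_\nu:\nu<\eta)$ is a decreasing sequence of coanalytic sets. In particular, $\Diff^\ast_0=\{\varnothing\}$. We will use the theorem of Kunen and Martin that, for $1\leq n<\omega$, the ultrapower of $\omega_n$ by the club filter on $\omega_1$ has order type $\omega_{n+1}$, and $\cf(\omega_{n+1})=\omega_2$ (see \cite{kechrisad} or \cite{kleinberg}).

\begin{proof}[Proof of Theorem \ref{introrank}]
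We first show by induction that $F(\Diff^\ast_\eta)=\Diff^\ast_{\omega+\eta}$ for $\eta=\omega\cdot n$. By Theorem \ref{sound}, this also shows that these classes are in $\NSD$ and have level $\omega_1$. For $\supseteq$, use the coordinates together with constant functions whose domains are $P_0,P_1,\ldots$.

For $\subseteq$, let $\phi$ witness that $B\in F(\Diff^\ast_\eta)$, and set $P=\dom(\phi)$. If $g:\NN\longrightarrow P$ is continuous, then $\phi\circ g$ is a Borel map into some $\alpha^\omega$, so $g^{-1}[B]\in\Diff^\ast_\eta$. By (W3), $B$ is $\Diff^\ast_\eta$ on $P$. Now list the sets $\bigcap_{m<k}\dom(\phi_m)$ for $k\in\omega$, with repetitions to adjust parities. Follow them by the intersections with $P$ of the $\eta$ sets that describe $B$ on $P$. This shows that $B\in\Diff^\ast_{\omega+\eta}$.

The case $n=1$ of the theorem is the result of Kechris and Martin \cite[Theorem 1.1]{kihara}. If $\|\Diff^\ast_{\omega\cdot n}\|=\omega_n$, then the constant profile $\Diff^\ast_{\omega\cdot n}$ has $<$-rank $\omega_{n+1}$. By Theorem \ref{ultrapower} and Lemma \ref{counting}, it follows that $\|F(\Diff^\ast_{\omega\cdot n})\|=\omega_{n+1}$.
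\end{proof}

\section{The main result}\label{secmain}

We return to an arbitrary uncountable zero-dimensional Polish space $Z$. The map $\bG\mapsto\bG(Z)$ is an isomorphism from $\NSD$ onto $\NSD(Z)$ that preserves levels (see \cite[7.1, 7.2 and 16.2]{cmm}), and we use it to identify profiles. Definition \ref{operations} then makes sense in $Z$. If $\bG$ has level $\omega_1$, then any Borel isomorphism $\NN\longrightarrow Z$ carries $\bG$ onto $\bG(Z)$, as one sees by viewing $Z$ as a retract of $\NN$. Such an isomorphism also respects C-measurability and the three new operations. So, for classes of level $\omega_1$, we may assume that $Z=\NN$.

\begin{definition}
Let $\LoC(Z)$ be the smallest collection that contains every element of $\NSD(Z)$ closed under C-measurable preimages, and is closed under expansions, separated differences, and the operations of Definition \ref{operations}.
\end{definition}

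\begin{theorem}\label{main}
Let $Z$ be an uncountable zero-dimensional Polish space. Then
$$
\LoC(Z)=\NSD(Z).
$$
More precisely, the following are equivalent for every $\bG\in\NSD(Z)$:
\begin{enumerate}
\item $\bG$ is not closed under C-measurable preimages,
\item $\bG$ is the result of one of the five operations, applied to elements of $\NSD(Z)$ that are strictly contained in $\bG$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems \ref{cmmmain} and \ref{sound}, $\LoC(Z)\subseteq\NSD(Z)$. The other inclusion follows from $(1)\rightarrow(2)$ by well-founded induction.

Assume (1). By Theorem \ref{cmmmain} and Corollary \ref{stablecase}, we may assume that $\bG=A\wc$ has level $\omega_1$, that $Z=\NN$, and that $\bG$ is not stable. Set $\bD=\bG\cap\bGc$. Since $\NN$ is a core of $A$, the class $\bG$ does not absorb itself. Let $\bG^\ast$ be a class of level $\omega_1$ and least rank that $\bG$ does not absorb. By Lemma \ref{cores}(1), after replacing $\bG^\ast$ by its dual if necessary, $A$ agrees with some $B\in\bG^\ast$ on a core $R$ of $A$. Set $\bD^\ast=\bG^\ast\cap\bGc^\ast$.

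\noindent{\bf Claim:} If $\bG^\ast$ is non-trivial, then $\bG$ absorbs $\bD^\ast$.

Let $E$ be $\bD^\ast$ on one of its cores $S$. By Lemma \ref{delta}(2), there is a Borel partition $\{V_m:m\in\omega\}$ such that $E$ is $\bL_m$ on $S\cap V_m$, where $\bL_m\subsetneq\bG^\ast$ has level $\omega_1$. Each $\bL_m$ is absorbed, so $E\cap V_m\in\bD$ by Lemma \ref{cores}(3). Hence $E\in\bD$. $\blacksquare$

\noindent{\bf Case 1:} $\bG^\ast$ is trivial or stable.

Since $\bG$ is neither, $\bG^\ast\subsetneq\bG$. By Lemma \ref{cores}(2), $A\in\CoD(\bG^\ast,\vG)$ for some $\vG<\bG$. Suppose that $\bG\neq\CoD(\bG^\ast,\vG)$. Then $A\in\CoD(\bGc^\ast,\vG^\vee)$ by (W1). So, by Lemma \ref{cores}, $A$ is both $\bG^\ast$ and $\bGc^\ast$ on a core $R'\subseteq R$. If $\bG^\ast$ is trivial, then $R'=\varnothing$, so $A\in\bD$. If $\bG^\ast$ is stable, then $A\cap R'\in\bD^\ast$ by Corollary \ref{stableclosure}, so $A\in\bD$ by the Claim. Both conclusions are absurd. Therefore $\bG=\CoD(\bG^\ast,\vG)$.

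\noindent{\bf Case 2:} $\bG^\ast$ is neither trivial nor stable.

Some set outside $\bD^\ast$ witnesses that $\bG^\ast$ is not stable, and $B$ is a continuous preimage of this set or of its complement. So $B$ has a $\bG^\ast$-core $R'=\bigcup_nR'_n$, where each $R'_n$ is analytic and $B$ is $\bD^\ast$ on $R'_n$. Let $V$ be a Borel set disjoint from $R'$. Then $R$ is a $\bG$-core of $A\cap V$, on which this set agrees with $B\cap V\in\bD^\ast$. So $A\cap V\in\bD$ by the Claim. This shows that $R'$ is a $\bG$-core of $A$, hence so is $R\cap R'$.

By Lemma \ref{delta}(2), the core $R\cap R'$ is a union of analytic sets $S_m$ for $m\in\omega$, where $A$ is $\bL_m$ on $S_m$ for some $\bL_m\subsetneq\bG^\ast$ of level $\omega_1$. Set $\bX=\bigcup_m(\bL_m\cup\bLc_m)$, and notice that $\bG$ absorbs $\bX$. By Lemma \ref{cores}(2), $A\in\DE(\bX,\vG)$ for some $\vG<\bG$, which we may take to be minimal. Theorem \ref{diagonalmain} gives $\bG=\DE(\bX,\vG)$. This proves (2), since a profile $\vG<\bG$ can be modified off a club so that all its terms are strictly contained in $\bG$.

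For the converse, let $\bG$ be closed under C-measurable preimages. We show that each operation, applied to classes contained in $\bG$, produces a subclass of $\bG$. The same then holds for $\bGc$, which rules out (2). By gluing reductions, $\bG$ contains every set that is $\bG$ on each piece of a countable partition into C-sets. So it suffices to show that $B$ is $\bG$ on $\dom(\phi)$ whenever $B$ has profile $\bG$ along a sequence $\phi=(|w_n|:n\in\omega)$, where the $w_n$ are C-measurable.

Let $(D,Y)$ be a witnessing pattern. Let $W$ and $X$ be the sets of elements of $\WO^\omega$ whose sequences of order types lie in $D$ and $Y$ respectively. By boundedness, $g^{-1}[X]\in\bG$ for every continuous $g:\NN\longrightarrow W$. Hence $X\in\bG(W)$ by (W3). Now extend $X$ to an element of $\bG((2^{\omega\times\omega})^\omega)$, and take its preimage under $(w_n:n\in\omega)$.
\end{proof}

\begin{corollary}
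Every element of $\NSD(Z)$ that consists of C-sets is generated from $\{\varnothing\}$ and $\{Z\}$ by the five operations.
\end{corollary}
\begin{proof}
A non-trivial element of $\NSD(Z)$ closed under C-measurable preimages contains all C-sets. It contains them properly, because they form a selfdual class. Now apply $(1)\rightarrow(2)$ inductively.
\end{proof}

We end by showing that, if $\Theta$ is regular, no further operations of this kind can eliminate the non-trivial starting classes.

\begin{proposition}\label{nogo}
Suppose that $\Theta$ is regular, and let $O_i$ for $i<\omega_1$ be partial functions from $\NSD^{\omega_1}$ to $\NSD$. Then there are arbitrarily large $\delta<\Theta$ such that $\{\bG:\|\bG\|<\delta\}$ is closed under every $O_i$.
\end{proposition}
\begin{proof}
Fix $\bL$ and a universal set for it. By Lemma \ref{selection}(1), each $\omega_1$-sequence of classes contained in $\bL$ is determined by a $\bP^1_1$-measurable function, hence by a real. So the ranks of the values of the $O_i$ on these sequences form a set of order type less than $\Theta$, which is bounded by regularity. Iterating this bound $\omega_2$ times produces the desired $\delta$, of cofinality $\omega_2$.
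\end{proof}

\section*{List of symbols and terminology}

\begin{itemize}
\item[Section \ref{secprelim}:] $\NN$, $\bX$ on $S$, $\bG^{(\xi)}$, $\ell(\bG)$, $\SD_\eta$, $\bG(W)$, $\|\bG\|$, $\WO$, $\rho_w$, $u$.
\item[Section \ref{secselection}:] $c(\beta)$, $\DD_C$.
\item[Section \ref{secpatterns}:] profile $\vG$, dual profile $\vG^\vee$, pattern, Polish pattern, $r^\ast$.
\item[Section \ref{secfunctions}:] $\bC_\eta$, coanalytic function, $\bar{\phi}$, $\FF_\xi$, $J_\eta$, complete family.
\item[Section \ref{secoperations}:] profile along $\phi$, $R_n(\phi)$, $\CoD$, $\DE$, $\HE_\xi$.
\item[Section \ref{seccores}:] core, absorbs, small set.
\item[Section \ref{sechyper}:] stable class.
\item[Section \ref{secranks}:] $F(\vG)$, $\Diff^\ast_\eta$.
\item[Section \ref{secmain}:] $\LoC(Z)$.
\end{itemize}

\end{document}
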